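# Sharp Two-Sided Mean-Field Approximation for Batched Auction Design

Claude

*Autonomous unpublished manuscript*

## Abstract

Auctions with many bidders can be designed by optimizing over the equilibria of a mean-field limit. For sequential batched auctions, Corecco, Yardim, Thoma, Shen and He justified this by a one-sided $O(1/\sqrt N)$ bound. Their bound requires a "no zero-dominance" condition on the policy, and its constant depends on the policy. We remove the condition and prove a converse. First, once the mean-field cutoff is imposed as a reserve, the $O(1/\sqrt N)$ bound holds for every policy. For scarce goods and unregularized utilities its constant is uniform in the policy. Second, for scarce goods, approximate equilibria of the mean-field game and of the $N$-bidder auction correspond in both directions at rate $\sqrt{\log N/N}$, up to a supply reduction of that size. When supply is inelastic, the mechanism need not change at all. This gives convergence of the optimal design values. We show that some correction is necessary and that both rates are optimal.

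## 1 Introduction

A seller who auctions goods to a large population must anticipate how bidding will respond to her rules. For a mechanism parameter $\theta$, an objective $G$ and a tolerance $\varepsilon$ on the exploitability $\mathcal E_N$, she faces the *incentive design* problem

$$\mathrm{OPT}_N(\varepsilon):=\sup\{G(\boldsymbol\pi|\theta):\ \theta\in\Theta,\ \boldsymbol\pi=(\pi^1,\dots,\pi^N),\ \mathcal E_N(\boldsymbol\pi|\theta)\le\varepsilon\}.\tag{ID}$$

Corecco et al. [3] replace the bidders by a continuum and give a gradient method for the mean-field problem

$$\mathrm{OPT}_{\rm mf}(\varepsilon):=\sup\{G_{\rm mf}(\pi|\theta):\ \theta\in\Theta,\ \mathcal E_{\rm mf}(\pi|\theta)\le\varepsilon\}.\tag{MID}$$

Two properties are needed for (MID) to solve (ID).

**Desideratum 1 (Implementation).** *Every mean-field equilibrium should yield an approximate $N$-bidder equilibrium of nearly the same value, with an error that is uniform over the candidates being optimized.*

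Theorem 2 of [3] addresses this for policies with the *no zero-dominance* (NZD) property, which excludes unused bids at the allocation threshold. Exact equilibria can violate NZD, and the constant in that theorem diverges as the mass near the threshold vanishes. For an equilibrium with entropy regularization $\tau$, this mass can be exponentially small in $1/\tau$.

**Contribution 1: Approximation for all policies.** With the mean-field cutoff as a reserve, we obtain the rate $1/\sqrt N$ without NZD (Theorem 1). For pay-as-bid auctions with fixed, scarce supply and population-independent value dynamics, the constant is of order $H^3$ in the horizon $H$. It does not depend on the policy or on the numbers of values and bids.

**Desideratum 2 (Completeness).** *Every approximate $N$-bidder equilibrium, symmetric or not, should be matched by an approximate mean-field equilibrium.*

Without this property, which is not treated in [3], a solution of (MID) could be far from optimal in (ID).

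**Contribution 2: A two-sided theorem.** We establish both desiderata uniformly at rate $\sqrt{\log N/N}$ (Theorem 2), and deduce that the value of (ID) converges to that of (MID) (Corollary 1).

**Contribution 3: Matching lower bounds.** Both rates are optimal, and the logarithm is needed in each direction (Theorem 3). Neither additional assumption of Theorem 2 can be dropped (Proposition 2).

### 1.1 Related Works

**Mean-field approximation.** Finite-player guarantees for discrete-time games with continuous data are given in [13], with rates under Lipschitz assumptions in [16]. For the converse direction in diffusion models, see [5]. Auctions fall outside these results because winning probabilities are discontinuous. Our model, and the idea of separating the Lipschitz population flow from the locally stable winning probabilities, come from [3]. Nutz and Zhang [12] showed in a stopping contest that deviating into a gap of the equilibrium support can destroy the approximate Nash property. Part 1 of Theorem 3 is an auction version of their phenomenon.

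**Large markets.** Mean-field models of repeated auctions appear in [2, 9], and market-clearing cutoffs are central to continuum matching [1]. The efficiency of large one-shot pay-as-bid auctions is studied in [14] and, for approximate equilibria, in [8].

**Fluid pricing.** Posting the prices of a fluid limit is classical in revenue management [6]. A relative safety margin of order $\sqrt{\log k/k}$ on a supply of $k$ units appears in [7], and this order is tight for static thresholds [10]. Our reserve and supply reduction borrow these ideas. Here they must control strategic deviations over several rounds.

| Result | Policies | Correction | Rate | Uniform | Converse |
|---|---|---|---|---|---|
| [3, Theorem 2] | NZD | none | $1/\sqrt N$ | ✗ | ✗ |
| **Theorem 1** | all | reserve | $1/\sqrt N$, optimal | ✓ | ✗ |
| **Theorem 2** | all | shading or tremble | $\sqrt{\log N/N}$, optimal | ✓ | ✓ |

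*Table 1. Approximation results for batched auctions. "Uniform" means that for scarce goods and $\tau=0$ the constant does not depend on the policy.*

## 2 Batched Auctions and Their Mean-Field Limit

**Notation.** The state space is $\mathcal S=\mathcal V\cup\{\perp\}$, where $\mathcal V$ is a finite set of values and $\perp$ means inactive. Bids are labelled by rank, $1,\dots,A$, and rounds by $h=0,\dots,H-1$. A policy $\pi$ specifies a bid distribution $\pi_h(\cdot|s)$ for each round and state. We write $\|\cdot\|$ for the $\ell_1$ norm, $t^\pm=\max\{\pm t,0\}$, and $\mathcal H$ for entropy. Throughout, $N\ge3$ and

$$\delta_N:=\sqrt{\log N/N}.$$

**Definition 1 (Batched auction [3]).** The $N$ initial states are independent with law $\mu_0$ on $\mathcal V$. Round $h$ proceeds as follows.

1. Every bidder chooses a bid. Let $\hat L_h$ be the empirical distribution of state–bid pairs, and let $\hat\nu_h(a)=\sum_{s\ne\perp}\hat L_h(s,a)$.
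2. The seller offers $\lfloor N\alpha_h(\hat\nu_h)\rfloor$ items, where $\alpha_h\ge0$ is the *supply rule*. They go to the highest active bidders, one each, with ties broken uniformly.
3. A winner with state $s$ and bid $a$ pays $p_h(a,\hat\nu_h)$, receives utility $r_h(s,a,\hat\nu_h):=u_h(s,p_h(a,\hat\nu_h))$, and moves to $\perp$. Everyone else receives zero and keeps her state. Let $\hat Y_h(s,a)$ be the fraction of bidders who win with $(s,a)$, and $\hat\xi_h$ the resulting state distribution.
4. Each bidder moves independently from her current state $z$ according to $w_h(\cdot|z,\hat\xi_h)$.

The *outcome* is $\hat O=(\hat L_h,\hat Y_h)_h$, and the objective is $G(\boldsymbol\pi|\alpha)=\mathbb E\,g(\hat O)$. We display the supply rule because it is the only part of the mechanism that we modify. A single policy $\pi$ in place of $\boldsymbol\pi$ denotes the symmetric profile.

The exploitability $\mathcal E^\tau_N(\boldsymbol\pi|\alpha)$ is the largest gain in expected total utility that one bidder can obtain by changing her policy, when each round carries the bonus $\tau\mathcal H(\pi^i_h(\cdot|s_h^i))$. We omit $\tau$ when it is zero. We write $\mathcal E_N^{\rm full}\ge\mathcal E_N$ for the largest gain of a deviator who observes the whole past and her opponents' current states and bids.

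**Assumption 1 (Lipschitz data).** We have $|r_h|\le B$. The maps $r_h,\alpha_h,w_h,g$ are Lipschitz in their distribution arguments, with moduli $K_r,K_\alpha,K_w,K_g$.

This is the regularity used in [3, Theorem 2], and it is in force throughout. Revenue is an admissible $g$ when payments are Lipschitz. Constants $C$ depend only on $H,|\mathcal S|,A,B$, the moduli, and the constants $\kappa,\eta$ below when the corresponding assumptions are made.

For a sub-probability vector $\nu$ on bids and a supply $\beta\in\mathbb R$, define the *excess demand*, *thickness* and *winning probability* by

$$Z(a)=\sum_{b\ge a}\nu(b)-\beta,\qquad m(a)=Z(a+1)^-+Z(a)^+,\qquad x^{\nu,\beta}(a)=\frac{Z(a+1)^-}{m(a)}.\tag{1}$$

Here $Z(A+1)=-\beta$ and $0/0=0$. This is the function $p_{\rm win}$ of [3, Definition 3].

**Definition 2 (Mean-field auction [3]).** A policy $\pi$ generates the following flow from $\mu_0$. Put $L_h(s,a)=\mu_h(s)\pi_h(a|s)$, let $\nu_h$ be its active bid marginal, and set

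$$\beta_h=\alpha_h(\nu_h),\qquad x_h=x^{\nu_h,\beta_h},\qquad Y_h(s,a)=\mathbf 1_{s\ne\perp}L_h(s,a)x_h(a).$$

Obtain $\xi_h$ from $\mu_h$ by moving the winning mass to $\perp$, and put $\mu_{h+1}=\sum_z\xi_h(z)w_h(\cdot|z,\xi_h)$. The outcome is $O=(L_h,Y_h)_h$, and $G_{\rm mf}(\pi|\alpha)=g(O)$.

In the *environment* $e^\pi=(\nu_h,\xi_h,x_h)_h$, a single active bidder wins with probability $x_h(a)$, then earns $r_h(s,a,\nu_h)$ if she has won, and moves by $w_h(\cdot|z,\xi_h)$. Her largest gain over $\pi$ is $\mathcal E^\tau_{\rm mf}(\pi|\alpha)$.

Write $Z_h,m_h$ for the quantities (1) along the flow. NZD says exactly that $m_h(a)>0$ for all $h,a$. Theorem 2 of [3] states that NZD policies satisfy $\mathcal E_N^\tau\le\mathcal E^\tau_{\rm mf}+O(1/\sqrt N)$ and $|G-G_{\rm mf}|=O(1/\sqrt N)$. Its proof uses NZD only for the first bound.

## 3 Beyond No Zero-Dominance

We first record what survives with no correction. Let $\overline{\mathcal E}_{\rm mf}$ be the mean-field exploitability under the convention $0/0=1$ in (1). It equals $\mathcal E_{\rm mf}$ under NZD.

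**Proposition 1.** *If $m_h(1)>0$ for all $h$, then, with constants depending on $\pi$,*
$$\mathcal E_{\rm mf}(\pi|\alpha)-O(1/\sqrt N)\le\mathcal E_N(\pi|\alpha)\le\overline{\mathcal E}_{\rm mf}(\pi|\alpha)+O(1/\sqrt N).$$

Theorem 3 shows that $\overline{\mathcal E}_{\rm mf}$ cannot be replaced by $\mathcal E_{\rm mf}$ on the right. To remove NZD, one must adjust either the mechanism or the policy.

### 3.1 Implementation with a Reserve

Given $\pi$, define

$$\alpha^\pi_h(\nu):=\min\{\alpha_h(\nu),\langle\nu,x_h\rangle\}.$$

This rule rejects bids below the mean-field cutoff and rations bids at the cutoff. It never offers more than $\alpha_h$, and it leaves the mean-field outcome of $\pi$ unchanged. Put

$$\kappa_\pi=\min\big(\{1\}\cup\{m_h(1):x_h(1)>0\}\big),\qquad\lambda_\pi=\min\big(\{1\}\cup\{m_h(a):x_h(a)>0\}\big).$$

By (1), both numbers are positive for every policy.

**Theorem 1 (Approximation for all policies).** *Every policy $\pi$ satisfies:*

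1. $|G(\pi|\alpha^\pi)-G_{\rm mf}(\pi|\alpha)|\le C/\sqrt N$.
2. $\mathcal E^{\rm full}_N(\pi|\alpha^\pi)\le\mathcal E_{\rm mf}(\pi|\alpha)+C/(\kappa_\pi\sqrt N)$. *If $K_r=K_\alpha=K_w=0$, one can take $C=32BH^3$ here.*
3. $\mathcal E^\tau_N(\pi|\alpha^\pi)\le\mathcal E^\tau_{\rm mf}(\pi|\alpha)+C(1+\tau)/(\lambda_\pi\sqrt N)$ *for all $\tau\ge0$.*

**Proof sketch.** For part 2, the winning probabilities need not be close to their limits. It suffices that they are no larger, and that the one for the lowest bid is close, since a bidder who wants to lose can use that bid. The reserve gives the first property surely. See Appendix B.

The constant in part 2 is uniform in $\pi$ whenever some bidders always lose.

**Assumption 2 (Scarcity).** There is $\kappa\in(0,1]$ such that $\|\nu_h\|-\beta_h\ge\kappa$ for all $h$, along the flow of every policy.

Indeed, this gives $m_h(1)\ge Z_h(1)\ge\kappa$, so $\kappa_\pi\ge\kappa$.

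**Remark 1.** Suppose that total supply is at most $\alpha_{\max}<1$ for all bid sequences, as in [3], and that bidders become inactive only by winning. Then $\xi_h(\perp)\le\alpha_{\max}$, so Assumption 2 holds with $\kappa=1-\alpha_{\max}$.

**Remark 2.** A $\tau$-regularized mean-field equilibrium has $\mathcal E_{\rm mf}\le\tau H\log A$. Under scarcity, its unregularized exploitability in the auction with reserve is therefore at most $\tau H\log A+C/\sqrt N$, with $C$ independent of $\tau$.

### 3.2 Two-Sided Approximation

We consider two smaller corrections $(\alpha',\pi')$ of a pair $(\alpha,\pi)$.

- A *shading of size $t$* has $\pi'=\pi$ and $\alpha'_h=(\alpha_h-t_h)^+$, for constants $t_h\in[0,t]$.
- A *tremble of size $t$* has $\alpha'=\alpha$. The policy $\pi'$ draws a bid from $\pi$ and replaces it by the top bid with probability at most $t$.

A tremble leaves the mechanism unchanged. It suffices when supply responds less than one-for-one to higher bids.

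**Assumption 3 (Inelastic supply).** There is $\eta>0$ such that $\alpha_h(\nu)\ge\eta$ whenever $\|\nu\|\ge\kappa$, and moving any mass $q$ of $\nu$ to the top bid raises $\alpha_h(\nu)$ by at most $(1-\eta)q$.

This covers positive fixed supplies and supplies proportional to the number of active bidders.

**Theorem 2 (Two-sided approximation).** *Let Assumption 2 hold.*

1. *For every policy $\pi$ there is a shading $(\alpha',\pi')$ of $(\alpha,\pi)$, of size $C\delta_N$, with*
$$\mathcal E_N^{\rm full}(\pi'|\alpha')\le\mathcal E_{\rm mf}(\pi|\alpha)+C\delta_N,\qquad|G(\pi'|\alpha')-G_{\rm mf}(\pi|\alpha)|\le C\delta_N.$$
2. *For every profile $\boldsymbol\pi$ there are a policy $\pi$ and a shading $(\alpha',\pi')$ of $(\alpha,\pi)$, of size $C\delta_N$, with*
$$\mathcal E_{\rm mf}(\pi'|\alpha')\le\mathcal E_N(\boldsymbol\pi|\alpha)+C\delta_N,\qquad|G_{\rm mf}(\pi'|\alpha')-G(\boldsymbol\pi|\alpha)|\le C\delta_N.$$

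*If Assumption 3 also holds, both statements hold with trembles in place of shadings.*

**Proof sketch.** The correction raises excess demand by more than the fluctuations of the finite auction. Winning probabilities near the corrected flow are then at most those near the original flow, up to $C\delta_N$. Placing the finite auction on the corrected side gives part 1, and placing it on the original side gives part 2. See Appendix C.

Now let $\theta\in\Theta$ index supply rules, payment rules and objectives. Call the family *closed under shading* if shading the supply of any member gives another member with the same payments and objective.

**Corollary 1 (Design values).** *Let all members satisfy Assumptions 1 and 2 with common constants. Suppose that the family is closed under shading, or satisfies Assumption 3 with a common $\eta$. Then for all $\varepsilon\ge0$,*
$$\mathrm{OPT}_{\rm mf}(\varepsilon)\le\mathrm{OPT}_N(\varepsilon+C\delta_N)+C\delta_N,\qquad\mathrm{OPT}_N(\varepsilon)\le\mathrm{OPT}_{\rm mf}(\varepsilon+C\delta_N)+C\delta_N.$$
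*Suppose also that $\Theta$ is a compact metric space and that $\theta\mapsto(\alpha^\theta,r^\theta,g^\theta)$ is continuous in the supremum norm. Then $\mathrm{OPT}_{\rm mf}(0)$ is attained, and*
$$\mathrm{OPT}_N(\varepsilon_N)\to\mathrm{OPT}_{\rm mf}(0)\qquad\text{whenever }C\delta_N\le\varepsilon_N\to0.$$

A corrected solution of (MID) is thus asymptotically optimal for (ID), even against asymmetric profiles.

### 3.3 Lower Bounds

One round suffices. Take two equally likely values $0$ and $1/2$, utility $s-p$, and three bids with $p(1)=0$. The objective is revenue per bidder. Let $\pi^\circ$ place bid 1 at value $0$ and bid 3 at value $1/2$. *Auction I* has

$$\alpha\equiv\tfrac12,\qquad p(2)=\tfrac13,\qquad p(3,\nu)=\tfrac12+\tfrac16\nu(2).$$

If the three bids stand for the amounts $0,\frac13,\frac23$, no winner pays more than she bid.

**Theorem 3 (Optimality).** *Let $c=1/4000$ and let $N$ be large.*

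1. *In Auction I, $\pi^\circ$ is an exact mean-field equilibrium with revenue $1/4$, but $\mathcal E_N(\pi^\circ)\to1/24$.*
2. *Under any supply and payment rules that sell at most $N/2$ items and have $p(1)=0$, every profile satisfies $(\frac14-G)+\mathcal E_N\ge1/(12\sqrt N)$.*
3. *In Auction I with any constant supply within $c\delta_N$ of $1/2$, every profile with $\mathcal E_N\le c\delta_N$ has revenue at most $1/5$.*
4. *There is an auction with constant supply, satisfying Assumptions 1–3 with absolute constants, in which $\pi^\circ$ is an exact $N$-bidder equilibrium with revenue at least $\frac18+N^{-1/7}$. Yet after any shift of its supply by at most $c\delta_N$, every policy with $\mathcal E_{\rm mf}\le c\delta_N$ has mean-field revenue at most $\frac18+c\delta_N$.*

Part 2 shows that the rate of Theorem 1 is optimal. Parts 3 and 4 do the same for the two directions of Theorem 2. By part 3, the tolerance in Corollary 1 is also of the right order. At tolerance $O(1/\sqrt N)$, and in particular for exact equilibria, the two design values can stay a constant apart.

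**Proposition 2.** *Part 1 of Theorem 2 can fail for trembles without Assumption 3. Part 2 can fail without Assumption 2. In both cases the error does not tend to zero.*

## 4 Conclusion

For scarce goods, the mean-field auction describes the approximate equilibria of the finite auction at tolerance $\sqrt{\log N/N}$, and in general at no smaller tolerance. A reserve implements any given mean-field policy at rate $1/\sqrt N$. Two limitations remain. The constants in Theorem 2 can be very large for long horizons, and we have not optimized them. The uniform bounds concern unregularized exploitability and reach regularized policies through Remark 2.

## A Preliminary Lemmas

### A.1 Winning Probabilities

Call $y\in[0,1]^A$ a *cutoff vector* if $y(a)>0$ implies $y(b)=1$ for all $b>a$. Any two cutoff vectors are comparable coordinatewise. Parts (c) and (e) below are versions of the stability lemmas in [3].

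**Lemma 1.** *Let $x=x^{\nu,\beta}$ and $x'=x^{\nu',\beta'}$ have excess demands $Z,Z'$, and let $m$ be the thickness at $(\nu,\beta)$.*

(a) *$x$ is a cutoff vector and $\langle\nu,x\rangle=\min\{\beta^+,\|\nu\|\}$. If $\beta>\|\nu\|$, then $x\equiv1$.*

(b) *If $Z'\ge Z$ at $a$ and at $a+1$, then $x'(a)\le x(a)$.*

(c) $m(a)\,|x'(a)-x(a)|\le\max_{b\in\{a,a+1\}}|Z'(b)-Z(b)|$.

(d) *If $y$ is a cutoff vector and $\beta\le\langle\nu,y\rangle$, then $x\le y$.*

(e) $\langle\nu,|x-x'|\rangle\le|\beta-\beta'|+2\|\nu-\nu'\|$.

**Proof.** (a) If $x(a)>0$, then $Z<0$ from $a+1$ on, so $x(b)=1$ for $b>a$. If $\beta>\|\nu\|$, then $Z<0$ everywhere. The formula follows by summing $\nu(a)x(a)=Z(a+1)^--Z(a)^-$.

(b) Put $v=Z(a+1)^-$ and $z=Z(a)^+$. On $[0,\infty)^2$, the ratio $v/(v+z)$ is nondecreasing in $v$ and nonincreasing in $z$.

(c) Define $v',z'$ likewise. We always have $v'(1-x'(a))=z'x'(a)$. Hence
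$$m(a)(x(a)-x'(a))=(v-v')(1-x'(a))-(z-z')x'(a).$$

(d) If $y(a)<1$, then $y$ vanishes below $a$, so $\beta\le\sum_{b>a}\nu(b)+y(a)\nu(a)$. Thus $Z(a+1)^-\le y(a)\nu(a)\le y(a)m(a)$.

(e) By comparability, the left side equals $|\langle\nu,x-x'\rangle|$. This is at most $|\langle\nu,x\rangle-\langle\nu',x'\rangle|+\|\nu-\nu'\|$. Now use (a). ∎

For two flows, (e) gives $\|Y_h-Y'_h\|\le3\|L_h-L'_h\|+|\beta_h-\beta'_h|$. The other steps of Definition 2 are Lipschitz. The flows of $(\alpha,\pi)$ and $(\alpha',\pi')$ therefore satisfy, for some $C_1\ge1$,

$$\begin{aligned}&\|L_h-L'_h\|+\|Y_h-Y'_h\|+\|\mu_{h+1}-\mu'_{h+1}\|\\&\qquad\le C_1\Big(\|\mu_h-\mu'_h\|+\sup|\alpha_h-\alpha'_h|+\max_s\|\pi_h(\cdot|s)-\pi'_h(\cdot|s)\|\Big).\end{aligned}\tag{2}$$

In the finite auction, put $\hat\beta_h=\lfloor N\alpha_h(\hat\nu_h)\rfloor/N$ and $\hat x_h=x^{\hat\nu_h,\hat\beta_h}$. Given the past and all current bids, an active bidder who bid $a$ wins with probability $\hat x_h(a)$.

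The vectors $\nu_h,\xi_h$ are linear in the outcome, and the average utility
$$\mathcal U(O)=\sum_{h,s,a}Y_h(s,a)r_h(s,a,\nu_h)$$
is Lipschitz in it. The utility of $\pi$ in $e^\pi$ is $\mathcal U(O)$. The average of the $N$ bidders' expected utilities is $\mathbb E\,\mathcal U(\hat O)$.

### A.2 One-Sided Comparison of Best Responses

Define the asymmetric distance

$$d(y,x)=\max\Big\{|y(1)-x(1)|,\ \max_a(y(a)-x(a))^+\Big\}\le1.$$

Fix a deterministic environment $e=(\nu_h,\xi_h,y_h)_h$ with cutoff vectors $y_h$, and let $V^\tau_*(e)$ be its optimal value. Consider one bidder who faces $(\hat\nu_h,\hat\xi_h,\hat x_h)_h$, arising either from a finite auction or from another deterministic environment. For her strategy $\sigma$, let $J^\tau(\sigma)$ be her expected utility. Put $B_\tau=B+\tau\log A$ and

$$R^\tau(\sigma)=\sum_h\mathbb E_\sigma\big[K_r\|\hat\nu_h-\nu_h\|+HB_\tau K_w\|\hat\xi_h-\xi_h\|\big].$$

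**Lemma 2.**

(a) *Every strategy, even a fully informed one, satisfies*
$$J(\sigma)\le V_*(e)+R(\sigma)+2HB\sum_h\mathbb E_\sigma\, d(\hat x_h,y_h).$$

(b) *Some policy $\sigma^*$, depending only on $e$, satisfies*
$$J(\sigma^*)\ge V_*(e)-R(\sigma^*)-2HB\sum_h\mathbb E_{\sigma^*}d(y_h,\hat x_h).$$

(c) *Every policy satisfies*
$$J^\tau(\sigma)\le V^\tau_*(e)+R^\tau(\sigma)+2HB_\tau\sum_h\mathbb E_\sigma\|\hat x_h-y_h\|_\infty.$$

**Proof.** Dynamic programming in $e$ gives $V_*(e)=\langle\mu_0,V_0\rangle$, where $V_H=0$ and

$$\begin{aligned}U_h(z)&=\langle w_h(\cdot|z,\xi_h),V_{h+1}\rangle,\\D_h(s,a)&=\mathbf 1_{s\ne\perp}\big(r_h(s,a,\nu_h)+U_h(\perp)-U_h(s)\big),\\V_h(s)&=U_h(s)+\max_a y_h(a)D_h(s,a).\end{aligned}$$

We have $|V_h|\le(H-h)B$ and $|D_h|\le2HB$.

As in the performance difference lemma [11], write $J(\sigma)-V_*(e)$ as the expected sum of the terms $\text{reward}_h+V_{h+1}(s_{h+1})-V_h(s_h)$. Replace $\hat\nu_h$ by $\nu_h$ in the reward, and $\hat\xi_h$ by $\xi_h$ in the conditional law of $s_{h+1}$. Averaging over the allocation then gives

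$$\Big|J(\sigma)-V_*(e)-\sum_h\mathbb E_\sigma\big[\hat x_h(a_h)D_h(s_h,a_h)-\max_a y_h(a)D_h(s_h,a)\big]\Big|\le R(\sigma).\tag{3}$$

Let $y$ be a cutoff vector, $x\in[0,1]^A$ and $D\in\mathbb R^A$. Let $a^*$ be the smallest maximizer of $y(a)D(a)$. We claim that

$$\max_a y(a)D(a)-x(a^*)D(a^*)=(y(a^*)-x(a^*))D(a^*)\le\|D\|_\infty\,d(y,x).\tag{4}$$

This is immediate if $a^*=1$ or $D(a^*)\ge0$. In the remaining case, $y(a^*)<1$ would force $y(1)=0$ and make bid 1 a maximizer. So $y(a^*)=1$, and the left side is nonpositive.

For (a), insert (4) with $(y,x)=(\hat x_h,y_h)$ into (3). For (b), let $\sigma^*$ play the smallest maximizer of $y_h(a)D_h(s,a)$, and use $(y,x)=(y_h,\hat x_h)$.

For (c), use instead
$$V_h(s)=U_h(s)+\max_q\Big\{\sum_aq(a)y_h(a)D_h(s,a)+\tau\mathcal H(q)\Big\},$$
where $q$ ranges over bid distributions. The same telescoping gives
$$J^\tau(\sigma)-V_*^\tau(e)\le R^\tau(\sigma)+\sum_h\mathbb E_\sigma[(\hat x_h-y_h)(a_h)D_h(s_h,a_h)],$$
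and now $|D_h|\le2HB_\tau$. ∎

### A.3 Concentration for Arbitrary Profiles

Given a profile $\boldsymbol\pi$, consider $N$ independent *shadow bidders*, where shadow $i$ uses $\pi^i$. Define their common environment recursively. Let $L_h$ be the average of their state–bid laws in round $h$, and compute $\nu_h,x_h,\xi_h$ from $L_h$ as in Definition 2.

Define the *averaged policy* by $\pi_h(a|s)=L_h(s,a)/\sum_bL_h(s,b)$, using $\pi^1_h(a|s)$ if the denominator vanishes. In a fixed environment the evolution of laws is linear. By induction, $(L_h)$ is therefore the flow of $\pi$. For a symmetric profile, $\pi=\pi^1$.

**Lemma 3.** *Run the auction with supply rule $\alpha$ or $\alpha^\pi$. Let all bidders follow $\boldsymbol\pi$, except possibly one fully informed deviator. Let $O$ be the mean-field outcome of $(\alpha,\pi)$. There is a constant $C_0\ge1$ such that*

$$\mathbb E\|\hat O-O\|\le C_0/\sqrt N,\qquad\mathbb P(\|\hat O-O\|>C_0\delta_N)\le C_0/N.$$

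*If the profile is symmetric and $K_\alpha=K_w=0$, then every $f$ with values in $[0,1]$ satisfies*

$$\mathbb E|\langle\hat L_h-L_h,f\rangle|\le3H/\sqrt N,\qquad\mathbb E|\langle\hat Y_h-Y_h,f\rangle|\le6H/\sqrt N.\tag{5}$$

**Proof.** We adapt the coupling method of [15].

**Step 1: The coupling.** In each round, every real bidder and every shadow draws a uniform number $\omega\in(0,1)$. Real ties are broken in favour of smaller $\omega$. An active shadow with bid $a$ wins if $\omega\le x_h(a)$.

We maintain a partial matching of non-deviating real bidders to shadows, in which partners have the same policy and state. Initially each non-deviator is matched to her own shadow. Partners share their bid and their $\omega$, and their transitions are maximally coupled. All other draws are conditionally independent. The matching depends only on the past, so both systems have the correct laws. In particular, the shadows remain independent.

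Let $\Delta_h$ be the unmatched fraction at the start of round $h$, so $\Delta_0\le1/N$. Bars denote empirical quantities of the shadows. Their means are the corresponding mean-field quantities.

**Step 2: Allocation.** Let $k,\bar k$ be the numbers of real and shadow winners, divided by $N$. Let $k_*,\bar k_*$ count only matched winners, and let $\nu_*\le\hat\nu_h$ count only matched active bids. Put

$$\ell_h=\max\{0,\ k_*-\bar k,\ \bar k_*-k\},\qquad\zeta_h=|\bar k-\langle\nu_h,x_h\rangle|+|\bar k_*-\langle\nu_*,x_h\rangle|.$$

Under either supply rule,
$$\min\{\alpha_h(\hat\nu_h),\langle\hat\nu_h,x_h\rangle\}-1/N\le k\le\alpha_h(\hat\nu_h).$$
To bound $\bar k_*-k$, note that $\bar k_*\le\bar k\le\beta_h+\zeta_h$ and $\bar k_*\le\langle\hat\nu_h,x_h\rangle+\zeta_h$. To bound $k_*-\bar k$, note that $k_*\le\bar k_*\le\bar k$ if $x_h\equiv1$. Otherwise $\langle\nu_h,x_h\rangle=\beta_h$, so $\bar k\ge\beta_h-\zeta_h$. Together these give

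$$\ell_h\le K_\alpha\|\hat\nu_h-\nu_h\|+\zeta_h+1/N.\tag{6}$$

Order the matched active pairs by decreasing bid and then by increasing $\omega$. The real winners and the shadow winners are both initial segments of this order. The fraction of pairs with different results is therefore $|k_*-\bar k_*|\le\Delta_h+\ell_h$. Dissolve these pairs. The new unmatched fraction satisfies $\Delta'_h\le2\Delta_h+\ell_h$.

For a symmetric profile we can do better. Dissolve all pairs containing a winner, a fraction $\max\{k_*,\bar k_*\}$. Then match as many non-deviating real winners to shadow winners as possible, which is allowed because all are in state $\perp$. This creates a fraction at least $\min\{k,\bar k\}-1/N$ of pairs. Hence

$$\Delta'_h\le\Delta_h+\ell_h+1/N.\tag{7}$$

In both cases,

$$\|\hat L_h-\bar L_h\|\le2\Delta_h,\qquad\|\hat Y_h-\bar Y_h\|\le3\Delta_h+\ell_h,\qquad\|\hat\xi_h-\bar\xi_h\|\le2\Delta'_h.\tag{8}$$

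**Step 3: Transition.** Pairs separate conditionally independently, each with probability at most $\frac12K_w\|\hat\xi_h-\xi_h\|$. Let $\zeta'_h$ be the absolute deviation of the separating fraction from its conditional mean. Then

$$\Delta_{h+1}\le\Delta'_h+\tfrac12K_w\|\hat\xi_h-\xi_h\|+\zeta'_h.$$

With (6) and (8), induction on $h$ gives

$$\|\hat O-O\|\le C\Big(\frac1N+\|\bar O-O\|+\sum_h(\zeta_h+\zeta'_h)\Big).$$

The random part of the bracket is a sum of at most $C$ terms. Each is $1/N$ times the absolute value of a centred sum of at most $N$ independent, or conditionally independent, indicators. Such a term has mean at most $1/(2\sqrt N)$. By Hoeffding's inequality it exceeds $\delta_N$ with probability at most $2N^{-2}$. This proves the first two bounds.

**Step 4: The explicit bounds.** If $K_\alpha=K_w=0$, no pair separates in Step 3, and $\mathbb E\ell_h\le2/\sqrt N$. By (7), $\mathbb E\Delta_h\le(3H-2)/\sqrt N$. For $f$ with values in $[0,1]$,
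$$|\langle\hat L_h-\bar L_h,f\rangle|\le\Delta_h,\qquad|\langle\hat Y_h-\bar Y_h,f\rangle|\le2\Delta_h+\ell_h.$$
The sampling error of the shadows adds at most $1/(2\sqrt N)$ in mean. This gives (5). ∎

## B Proofs of Proposition 1 and Theorem 1

**Proof of Proposition 1.** Let $\tilde x_h$ be the cutoff vector obtained with $0/0=1$. Fix any unilateral deviation. If $m_h(a)>0$, Lemmas 1(c) and 3 give $\mathbb E|\hat x_h(a)-x_h(a)|=O(1/\sqrt N)$. This covers $a=1$. If $m_h(a)=0$, then $x_h(a)=0\le\hat x_h(a)\le1=\tilde x_h(a)$.

Thus $\mathbb E\,d(\hat x_h,\tilde x_h)$ and $\mathbb E\,d(x_h,\hat x_h)$ are $O(1/\sqrt N)$, uniformly in the deviation. Apply Lemma 2(a) with $y_h=\tilde x_h$, and Lemma 2(b) with $y_h=x_h$. When nobody deviates, each bidder earns $\mathcal U(O)+O(1/\sqrt N)$ by symmetry and Lemma 3. Subtracting proves both bounds. ∎

**Proof of Theorem 1.** Part 1 follows from Lemma 3.

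If $x_h\equiv1$, the reserve does not affect the allocation, and we compute $\hat\beta_h,\hat x_h$ from $\alpha_h$. In the other rounds we compute them from $\alpha^\pi_h$, and there $\alpha^\pi_h(\nu_h)=\beta_h$. Under any unilateral deviation, Lemma 1(d) and the definition of $\alpha^\pi_h$ give

$$\hat x_h\le x_h,\qquad|\hat\beta_h-\beta_h|\le K_\alpha\|\hat\nu_h-\nu_h\|+|\langle\hat\nu_h-\nu_h,x_h\rangle|+1/N.$$

In particular $\hat x_h(a)=0$ wherever $x_h(a)=0$. At the other bids, Lemma 1(c) applies. Writing $\hat Z_h$ for the empirical excess demand, we obtain

$$d(\hat x_h,x_h)\le\frac{\max_{b=1,2}|\hat Z_h(b)-Z_h(b)|}{\kappa_\pi},\qquad\|\hat x_h-x_h\|_\infty\le\frac{\|\hat Z_h-Z_h\|_\infty}{\lambda_\pi}.\tag{9}$$

By Lemma 3, both numerators have mean at most $C/\sqrt N$, and $R^\tau(\sigma)\le C(1+\tau)/\sqrt N$. Lemma 2(a) bounds the utility of a fully informed deviator by $V_*(e^\pi)+C/(\kappa_\pi\sqrt N)$. Lemma 2(c) bounds the regularized utility of any deviating policy by $V^\tau_*(e^\pi)+C(1+\tau)/(\lambda_\pi\sqrt N)$.

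When nobody deviates, each bidder earns the mean of
$$\mathcal U(\hat O)+\tau\sum_{h,s,a}\hat L_h(s,a)\mathcal H(\pi_h(\cdot|s)).$$
This is within $C(1+\tau)/\sqrt N$ of its mean-field value. Subtracting proves parts 2 and 3.

Finally, let $K_r=K_\alpha=K_w=0$, so that $R(\sigma)=0$. Three applications of (5) bound the mean of the first numerator in (9) by $10H/\sqrt N$. The deviator thus earns at most $V_*(e^\pi)+20BH^3/(\kappa_\pi\sqrt N)$. Applying (5) to $r_h^\pm/B$ shows that without deviation she earns at least $\mathcal U(O)-12BH^2/\sqrt N$. The two errors sum to at most $32BH^3/(\kappa_\pi\sqrt N)$. ∎

## C Proofs of Theorem 2 and Corollary 1

For $\delta>0$, collect the winning probabilities that can occur near the flow of $(\alpha,\pi)$:

$$\mathcal X_h(\alpha,\pi)=\{x^{\nu,\beta}:\ \|\nu-\nu_h\|\le\delta,\ \ \alpha_h(\nu)-\delta\le\beta\le\alpha_h(\nu)\}.$$

**Lemma 4 (Separation).** *Under Assumption 2, for every $\pi$ and $\delta>0$ there is a shading $(\alpha',\pi')$ of size $C\delta$ whose outcome satisfies $\|O'-O\|\le C\delta$, and such that*
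$$d(x',x)\le C\delta\qquad\text{for all }h,\ x'\in\mathcal X_h(\alpha',\pi'),\ x\in\mathcal X_h(\alpha,\pi).$$
*If Assumption 3 also holds, there is a tremble with the same properties.*

**Proof.** **Step 1: The correction.** Put $t_h=Q^{h+1}\delta$, for a constant $Q\ge1$ chosen below. If $Q^H\delta>1$, the trivial correction works because $d\le1$. So assume that all $t_h\le1$.

For the shading, subtract $t_h$ in round $h$. For the tremble, let $b_h$ be the smallest bid with $\sum_{a\le b_h}\nu_h(a)\ge\kappa/2$. In round $h$, replace each bid $a\le b_h$ by $A$ with probability $t_h$.

By (2), $\|\mu'_h-\mu_h\|\le2HC_1^Ht_h/Q$, and $\|O'-O\|\le C\delta$ once $Q$ is fixed.

Let $x=x^{\nu,\beta}$ and $x'=x^{\nu',\beta'}$ be as in the statement, with excess demands $Z,Z'$. Let $\tilde\nu$ be the active bid marginal of $\mu_h(s)\pi'_h(a|s)$. Since $\|\nu'-\tilde\nu\|\le\delta+\|\mu'_h-\mu_h\|$ and $\delta\le t_h/Q$,

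$$\rho:=\delta+(1+K_\alpha)\big(\|\nu-\nu_h\|+\|\nu'-\tilde\nu\|\big)\le C_2t_h/Q,$$

where $C_2\ge1$ does not depend on $Q$. For fixed $Q$, both $Z$ and $Z'$ are within $C\delta$ of $Z_h$. Lemma 1(c) then gives

$$m_h(a)\,|x'(a)-x(a)|\le C\delta.\tag{10}$$

As $m_h(1)\ge\kappa$, this controls bid 1. It remains to bound $(x'(a)-x(a))^+$ for every $a$.

**Step 2: Shading.** Here $\tilde\nu=\nu_h$. If $\beta'\le0$, then $x'=0\le x$. Otherwise $\beta'\le\alpha_h(\nu')-t_h$, so $Z'-Z\ge t_h-\rho$ everywhere. With $Q=C_2$, Lemma 1(b) gives $x'\le x$.

**Step 3: Tremble.** The passage from $\nu_h$ to $\tilde\nu$ moves a mass $q\ge\kappa t_h/2$ from bids at most $b_h$ to the top. For $b_h<a\le A$, this raises the mass at bids $\ge a$ by $q$, and it raises the supply by at most $(1-\eta)q$. Hence
$$Z'(a)-Z(a)\ge\eta\kappa t_h/2-\rho\qquad(b_h<a\le A).$$
Take $Q\ge2C_2/(\eta\kappa)$. Lemma 1(b) gives $x'(a)\le x(a)$ for $b_h<a<A$.

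The remaining bids are covered by (10). For $a\le b_h$ we have $m_h(a)\ge Z_h(1)-\sum_{b<a}\nu_h(b)\ge\kappa/2$. For the top bid, $m_h(A)\ge\beta_h\ge\eta$. ∎

**Proof of Theorem 2.** Use Lemma 4 with $\delta=C_0\delta_N\ge1/N$. Corrections preserve the Lipschitz moduli, so Lemma 3 applies to corrected auctions with the same $C_0$.

*Part 1.* Run the finite auction with $(\alpha',\pi')$ and at most one deviator. Lemma 3 gives $\mathbb E\|\hat O-O\|\le C\delta_N$, which proves the bound on the objective.

With probability at least $1-C_0/N$, we have $\hat x_h\in\mathcal X_h(\alpha',\pi')$ for all $h$. Also $x_h\in\mathcal X_h(\alpha,\pi)$. Hence $\mathbb E\,d(\hat x_h,x_h)\le C\delta_N$. By Lemma 2(a), a deviator earns at most $V_*(e^\pi)+C\delta_N$. Without deviation she earns $\mathbb E\,\mathcal U(\hat O)\ge\mathcal U(O)-C\delta_N$. Subtracting proves the claim.

*Part 2.* Let $\pi$ be the averaged policy of $\boldsymbol\pi$. Let $e'$ and $O'$ be the environment and outcome of its correction. Run the original auction with $\boldsymbol\pi$ and at most one deviator. Lemma 3 gives $\mathbb E\|\hat O-O'\|\le C\delta_N$, which proves the bound on the objective.

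Now $\hat x_h\in\mathcal X_h(\alpha,\pi)$ with probability at least $1-C_0/N$, while $x'_h\in\mathcal X_h(\alpha',\pi')$. Hence $\mathbb E\,d(x'_h,\hat x_h)\le C\delta_N$. By Lemma 2(b), every bidder has a deviating policy worth at least $V_*(e')-C\delta_N$. Averaging over the bidders, with the expectation taken under $\boldsymbol\pi$, gives

$$V_*(e')-C\delta_N-\mathcal E_N(\boldsymbol\pi|\alpha)\le\mathbb E\,\mathcal U(\hat O)\le\mathcal U(O')+C\delta_N.$$

Since $\mathcal E_{\rm mf}(\pi'|\alpha')=V_*(e')-\mathcal U(O')$, the claim follows. ∎

**Proof of Corollary 1.** The two inequalities follow from Theorem 2 by taking suprema.

**Step 1: Lower semicontinuity.** Let $(\theta_n,\pi_n)\to(\theta,\pi)$. By (2) the outcomes converge, and so do the objectives and the utilities $\mathcal U$. By Lemma 1(c), $x^n_h(a)\to x_h(a)$ whenever $m_h(a)>0$. This includes $a=1$ and every $a$ with $x_h(a)>0$. Hence $d(x_h,x^n_h)\to0$.

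Lemma 2(b) and the uniform convergence of $r^{\theta_n}$ give $\liminf V_*(e^{\pi_n})\ge V_*(e^\pi)$. So $\mathcal E_{\rm mf}$ is lower semicontinuous in $(\theta,\pi)$.

**Step 2: Existence.** Fix $\theta$ and $\tau>0$. Let $\Phi(\pi)_h(a|s)\propto\exp(x_h(a)D_h(s,a)/\tau)$, with $D_h$ the unregularized quantity of Lemma 2 for $e^\pi$. This map preserves the compact convex set of policies whose entries are all at least $e^{-4HB/\tau}/A$. On that set all $\nu_h(a)$ are positive, so $\Phi$ is continuous by Lemma 1(c).

Brouwer's theorem gives a fixed point. A softmax average is within $\tau\log A$ of the maximum, so (3) bounds its exploitability by $\tau H\log A$. By Step 1, any limit point as $\tau\to0$ is an exact equilibrium.

**Step 3: Convergence.** By compactness and Steps 1 and 2, $\mathrm{OPT}_{\rm mf}(0)$ is attained and equals $\lim_{\varepsilon\downarrow0}\mathrm{OPT}_{\rm mf}(\varepsilon)$. The result follows from
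$$\mathrm{OPT}_{\rm mf}(0)-C\delta_N\le\mathrm{OPT}_N(\varepsilon_N)\le\mathrm{OPT}_{\rm mf}(\varepsilon_N+C\delta_N)+C\delta_N.\qquad∎$$

## D Proofs of Theorem 3 and Proposition 2

Call a bidder *low* or *high* according to her value. Let $X\sim\mathrm{Bin}(N-1,\frac12)$ be the number of her high opponents. The de Moivre–Laplace tail approximation holds, with ratio tending to one, for deviations of $o(N^{1/6})$ standard deviations [4]. It gives

$$\mathbb P\big(\pm(X-N/2)\ge N\delta_N/4+O(1)\big)=N^{-1/8+o(1)}.\tag{11}$$

We use two further facts about one-round auctions. Revenue equals welfare minus average utility, and expected welfare is at most $1/4$. Also, $\mathcal E_N$ is at least the average expected interim regret of the bids placed, and each regret is nonnegative.

**Proof of Theorem 3.** *Part 1.* Under $\pi^\circ$ we have $\nu=(\frac12,0,\frac12)$ and $x=(0,0,1)$. Everyone earns zero and nobody can earn more. The revenue is $1/4$.

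In the finite auction, conforming also earns zero. For a high bidder, bid 1 wins with probability $o(1)$. Bid 2 wins exactly when $X<\lfloor N/2\rfloor$, and then yields $1/6$. Thus $\mathcal E_N\to\frac12\cdot\frac12\cdot\frac16$.

*Part 2.* Bid 1 guarantees nonnegative utility, so average utility is at least $-\mathcal E_N$. If $F$ is the fraction of high bidders, then
$$G-\mathcal E_N\le\tfrac12\mathbb E\min\{F,\tfrac12\}=\tfrac14-\tfrac14\mathbb E|F-\tfrac12|.$$
The claim follows from $\mathbb E|F-\frac12|\sim1/\sqrt{2\pi N}$.

*Part 3.* Let $\beta$ be the supply, $n=\lfloor N\beta\rfloor$ and $\varepsilon=c\delta_N$. Suppose that $\mathcal E_N\le\varepsilon$ and $G>1/5$. For a uniformly chosen bidder, put
$$q_0=\mathbb P(\text{low, bid }3),\qquad q_1=\mathbb P(\text{high, bid }3),\qquad q_2=\mathbb P(\text{bid }2).$$

Bid 3 wins with probability at least $n/N\ge1/3$, whatever the others do. Its regret for a low bidder is thus at least $1/6$, and $q_0\le6\varepsilon$. Since $G\le(\beta+q_0+q_1)/3$, we get $q_1\ge1/12$ for large $N$.

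A high bidder who places bid 3 earns at most $-\frac1{18}(q_2-1/N)^+$. Comparing with bid 1 gives $q_2\le216\varepsilon+1/N$.

Draw in advance the bid that each bidder would place if low, and let $T$ count those that are at least 2. Then $T$ is independent of the values, and
$$\mathbb ET\le2N(q_0+q_2)\le444N\varepsilon+2.$$
So $T\le888N\varepsilon+4$ with probability at least $1/2$. Bid 2 wins whenever $X+T\le n-1$, and $n-1\ge N/2-N\varepsilon-2$. Since $889c<1/4$, (11) shows that for every bidder, bid 2 wins with probability at least $N^{-1/8+o(1)}$.

The regret of bid 3 for a high bidder is at least one sixth of this probability. As $q_1\ge1/12$, we obtain $\varepsilon\ge N^{-1/8+o(1)}$, a contradiction.

*Part 4.* Take $\beta=\frac12+\delta_N/4$, $n=\lfloor N\beta\rfloor$ and $\gamma=\mathbb P(X\ge n)=N^{-1/8+o(1)}$. Set $p(2)=\frac14$ and $p(3)=\frac14+\frac\gamma8$.

Against $\pi^\circ$, bid 1 is optimal for a low bidder. A high bidder earns $o(1)$ from bid 1 and $(1-\gamma)/4$ from bid 2. Bid 3 wins surely if $X<n$, and with probability at least $1/2$ otherwise. It therefore earns at least $(1-\gamma/2)^2/4\ge(1-\gamma)/4$. So $\pi^\circ$ is an exact equilibrium. Its revenue is at least
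$$\big(\tfrac14+\tfrac\gamma8\big)\big(\tfrac12-N^{-1/2}\big)\ge\tfrac18+N^{-1/7}.$$

Now take a supply $\beta'$ within $\varepsilon=c\delta_N$ of $\beta$, and a policy with $\mathcal E_{\rm mf}\le\varepsilon$. Low bidders who win with bid 2 or 3 lose at least $1/4$, so their mass is at most $4\varepsilon$. All winners with these bids then have mass at most $\frac12+4\varepsilon<\beta'$. Hence $x(1)>0$, and so $x(2)=1$. The best-response value is therefore at least $1/8$, and revenue is at most $\frac14-(\frac18-\varepsilon)$. ∎

**Proof of Proposition 2.** *Elastic supply.* Give Auction I the supply rule
$$\alpha(\nu)=\min\big\{\tfrac34,\max\{\tfrac12,\nu(2)+\nu(3)\}\big\}.$$
Assumptions 1 and 2 hold, and $\pi^\circ$ is still a mean-field equilibrium with revenue $1/4$. Consider any profiles with $\mathcal E_N\to0$.

As above, $q_0\to0$. By Chebyshev's inequality, $\hat\nu(3)\le0.6$ with probability $1-o(1)$. On this event bid 2 wins with probability at least $0.1$. Low bidders therefore use bid 2 with average probability $o(1)$. It follows that $\hat\nu(2)+\hat\nu(3)\le3/4$ with probability $1-o(1)$, and in that case bid 2 wins surely.

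Every bidder thus earns at least $\frac1{12}-o(1)$, and revenue is at most $\frac16+o(1)$. No change of policy implements revenue $1/4$.

*No scarcity.* Take two rounds and two equally likely values $s_1,s_2$. Round 0 sells nothing, after which each bidder becomes inactive with probability $1/2$ and otherwise keeps her value. Round 1 has supply $1/2$ and utilities
$$r(s_1,\cdot)=(-3,-3,-1),\qquad r(s_2,\cdot)=(3,3,2).$$
These are admissible because $u$ may be any Lipschitz function.

If all opponents place bid 3, the three bids win with probabilities tending to $\frac12,\frac12,1$. So always placing bid 3 is an exact equilibrium for large $N$. In its limiting outcome, a mass $1/4$ of each value wins with bid 3. Let $g$ be the distance to this outcome, so that $G\to0$.

Take any supply rules and policies with $G_{\rm mf}\to0$. If $x_1(1)=0$, switching value $s_1$ to bid 1 gains $\frac14-o(1)$. Otherwise $x_1(2)=1$, and switching value $s_2$ to bid 2 gains $\frac14-o(1)$. Hence $\mathcal E_{\rm mf}\ge\frac14-o(1)$. ∎
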